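\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\pt}{pt}
\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\qq}{[\![\mathbf{q}]\!]}

\title[A direct proof of the QK Nakayama result]{A direct proof of the Nakayama result for the quantum K-theory of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N35, 13J05}
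\keywords{Quantum K-theory, homogeneous spaces, generators and relations}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu, Mihalcea, Sharpe, Xu, Zhang, and Zou that any quantizations of the defining relations of the equivariant K-ring of $G/P$ are defining relations for its quantum K-ring. The proof consists of two applications of one recursion on the coefficients of a power series. It uses no finiteness statement and quotes no result from commutative algebra. We illustrate it for the projective line.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

To present a quantum ring by generators and relations, one has to find relations and then show that none are missing. In quantum cohomology the second step is a theorem of Siebert and Tian \cite[Theorem~2.2]{ST}: it is enough to deform the relations in a presentation of the classical ring. See also \cite{AS} and \cite[Proposition~11]{FP}. Gu, Mihalcea, Sharpe, Xu, Zhang, and Zou \cite[Theorem~4.1]{GMSXZZ} proved the corresponding theorem for the equivariant quantum K-ring of a homogeneous space $G/P$, as defined by Givental and Lee \cite{Giv,Lee}.

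The purpose of this note is to give a simpler proof of their theorem, which is Theorem~\ref{thm:main} below.

The proof in \cite{GMSXZZ} has three stages. The ring defined by the quantized relations is shown to be separated, using the Noetherian property of power series rings, the Jacobson radical, and Krull's intersection theorem. The complete form of Nakayama's lemma \cite[Theorem~8.4]{Mat} then shows that this ring is a finite module over $\K_T(\pt)\qq$. (As noted there, these two stages can be replaced by a reference to \cite[Exercise~7.4]{Eis}.) Finally, one applies an isomorphism criterion for finite modules over a complete Noetherian domain \cite[Proposition~A.3]{GMSZ}. The presentations in \cite{GMSZ,MNS,KLS} rely on the same type of criterion.

We use none of these steps. Choose a polynomial representative for each classical K-theory class, and consider the power series in $\q$ whose coefficients are such representatives. A recursion shows that every power series is congruent to one of these modulo the quantized relations. The same recursion shows that these series map bijectively onto the quantum K-ring. The theorem follows at once. The argument requires no Noetherian, integrality, or finite rank hypothesis; see Proposition~\ref{prop:main}.

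The ideas involved are classical, and our contribution is only to arrange them into a short proof. Lemma~\ref{lemma:expansion} is the familiar expansion in a system of representatives, as in \cite[Chapter~II, \S4]{Ser}; for additive maps it is a case of \cite[Lemma~10.23]{AM}. Writing a polynomial in terms of the classical relations and then substituting the quantum ones is the inductive step of Siebert and Tian, who also mention a formal power series variant in \cite[Remark~2.3]{ST}. The use of a section and a possibly nonlinear homotopy to carry exactness through a deformation is known from homological perturbation theory; see \cite[Section~3]{Cra}.

Section~\ref{sec:expansions} contains the algebraic argument. In Section~\ref{sec:prelim} we recall the quantum K-ring, and in Section~\ref{sec:relations} we deduce the theorem. Section~\ref{sec:example}, which is not needed for the proof, treats $\QK_T(\bP^1)$ and explains why the ideal of relations has to be formed in a completed ring.

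\section{About expansions of power series}\label{sec:expansions}

Let $\q=(q_1,\ldots,q_k)$. For $d\in\Z_{\ge0}^k$ put $\q^d=q_1^{d_1}\cdots q_k^{d_k}$ and $|d|=d_1+\cdots+d_k$. If $E$ is an abelian group, $E\qq$ denotes the $\Z[\q]$-module of formal series $F=\sum_d \q^dF_d$ with $F_d\in E$. We call $F_0$ the constant term of $F$.

Any $\Z[\q]$-linear map $\psi\colon E\qq\to E'\qq$ may be computed term by term:
\begin{equation}\label{E:termwise}
\psi(F)=\sum_d \q^d\,\psi(F_d).
\end{equation}
Indeed, the terms of $F$ of degree at least $n$ can be collected into a finite sum of multiples of the monomials of degree $n$. Hence the two sides agree in degrees less than $n$, for every $n$.

\begin{lemma}\label{lemma:expansion}
Let $u\colon E\to E\qq$ be a map of sets such that $u(e)$ has constant term $e$ for all $e\in E$. Then every $F\in E\qq$ can be written as $F=\sum_d \q^d\,u(e_d)$ for exactly one family $(e_d)$ of elements of $E$.
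\end{lemma}

\begin{proof}
Comparing coefficients of $\q^d$, the required identity reads
\[
e_d=F_d-\sum_{a+b=d,\ b\ne0}u(e_a)_b \qquad\text{for all } d.
\]
The right-hand side involves only the $e_a$ with $|a|<|d|$. By induction on $|d|$, these equations have a unique solution.
\end{proof}

\begin{prop}\label{prop:main}
Let $S$ be a commutative ring and $L$ an abelian group. Let $\tilde P_1,\ldots,\tilde P_r\in S\qq$ have constant terms $P_1,\ldots,P_r$, and let $\psi\colon S\qq\to L\qq$ be a $\Z[\q]$-linear map which vanishes on the ideal $I=\langle\tilde P_1,\ldots,\tilde P_r\rangle$. Assume that the map
\[
\varphi\colon S\lra L,\qquad f\longmapsto\psi(f)_0,
\]
is surjective with kernel $\langle P_1,\ldots,P_r\rangle$. Then $\psi$ induces a bijection $S\qq/I\to L\qq$.
\end{prop}

\begin{proof}
For each $c\in L$ choose $\sigma(c)\in S$ with $\varphi(\sigma(c))=c$. For each $f\in S$ the difference $f-\sigma(\varphi(f))$ lies in $\ker\varphi$, so we may choose $h_i(f)\in S$ with
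\[
f=\sigma(\varphi(f))+\sum_{i=1}^r h_i(f)P_i .
\]
Define
\[
u(f)\coloneqq\sigma(\varphi(f))+\sum_{i=1}^r h_i(f)\tilde P_i\ \in S\qq,
\qquad
v(c)\coloneqq\psi(\sigma(c))\ \in L\qq .
\]
Their constant terms are $f$ and $c$, so Lemma~\ref{lemma:expansion} applies to both $u$ and $v$.

By the lemma for $u$, every element of $S\qq$ has the form
\[
\sum_d\q^d\,u(f_d)=\sum_d\q^d\,\sigma(\varphi(f_d))+\sum_{i=1}^r\Bigl(\sum_d\q^d\,h_i(f_d)\Bigr)\tilde P_i .
\]
Thus every class modulo $I$ contains a series
\begin{equation}\label{E:normal}
\sum_d\q^d\,\sigma(c_d),\qquad c_d\in L.
\end{equation}
By \eqref{E:termwise}, $\psi$ sends this series to $\sum_d\q^d\,v(c_d)$. By the lemma for $v$, each element of $L\qq$ is therefore the image of exactly one series \eqref{E:normal}, and hence of exactly one class modulo $I$.
\end{proof}

\begin{remark}
The proposition also contains the general algebraic result \cite[Corollary~2.7]{GMSXZZ}. There $S$ is a Noetherian algebra over a Noetherian domain $R$, the target is a free $R\qq$-module of finite rank $p$, and $I$ is any ideal of $S\qq$. One takes $L=R^p$. The Noetherian hypothesis serves only to provide a finite set of generators of $I$; in Theorem~\ref{thm:main} such a set is part of the data.
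\end{remark}

\section{Equivariant quantum K-theory of flag varieties}\label{sec:prelim}

\subsection{Equivariant K-theory}
Let $X=G/P$, where $G$ is a complex reductive group and $P$ is a parabolic subgroup containing the maximal torus $T$. We write $R\coloneqq\K_T(\pt)$ for the representation ring of $T$. The Grothendieck ring $\K_T(X)$ of $T$-equivariant vector bundles is an $R$-algebra. It has a finite $R$-basis consisting of the Schubert classes $\cO^w$, indexed by the set $W^P$ of minimal coset representatives in the Weyl group.

\subsection{Quantum K-theory}
Let $\q=(q_1,\ldots,q_k)$ be the quantum parameters, one for each Schubert curve in $X$. As a module, the small equivariant quantum K-ring is
\[
\QK_T(X)=\K_T(X)\otimes_R R\qq=\K_T(X)\qq ,
\]
the second equality being read off from the Schubert basis. Its product $\star$ is defined by K-theoretic Gromov--Witten invariants. We need only the basic fact \cite{Giv,Lee} that $\star$ is a deformation of the classical product: it makes $\QK_T(X)$ a commutative, associative $R\qq$-algebra with identity $[\cO_X]$, and taking the constant term is a ring homomorphism $\QK_T(X)\to\K_T(X)$.

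\section{Relations of the quantum K-theory ring}\label{sec:relations}

Let $S\coloneqq R[m_1,\ldots,m_s]$ be a polynomial ring. Given $x_1,\ldots,x_s\in\K_T(X)$, a series in $S\qq$ is evaluated in the quantum K-ring by the map
\begin{equation}\label{E:eval}
\psi\colon S\qq\lra\QK_T(X),\qquad \sum_d\q^dF_d\longmapsto\sum_d\q^dF_d(x_1,\ldots,x_s),
\end{equation}
where each polynomial $F_d$ is computed with the product $\star$. This is a homomorphism of $R\qq$-algebras, because modulo each power of $\langle q_1,\ldots,q_k\rangle$ it is the usual evaluation of polynomials.

\begin{thm}[Gu--Mihalcea--Sharpe--Xu--Zhang--Zou]\label{thm:main}
Let
\[
\Phi\colon S/\langle P_1,\ldots,P_r\rangle\lra\K_T(X)
\]
be an isomorphism of $R$-algebras, and let $\psi$ be the evaluation \eqref{E:eval} at the classes $x_j=\Phi(m_j)$. Let $\tilde P_1,\ldots,\tilde P_r\in S\qq$ be any series such that, for all $i$,
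\begin{itemize}
\item the constant term of $\tilde P_i$ is $P_i$, and
\item $\tilde P_i$ is a relation in $\QK_T(X)$, that is, $\psi(\tilde P_i)=0$.
\end{itemize}
Let $I=\langle\tilde P_1,\ldots,\tilde P_r\rangle\subset S\qq$. Then $\psi$ induces an isomorphism of $R\qq$-algebras
\[
\widetilde\Phi\colon S\qq/I\lra\QK_T(X)
\]
which lifts $\Phi$. Moreover, every class modulo $I$ has a representative in the subring $S'\coloneqq R\qq[m_1,\ldots,m_s]$, so that also $S'/(I\cap S')\simeq\QK_T(X)$.
\end{thm}

\begin{proof}
The ring homomorphism $\psi$ vanishes on the $\tilde P_i$, hence on $I$. Since $\star$ deforms the classical product, the constant term of $\psi(f)$ is $\Phi(f)$ for all $f\in S$. Thus $\widetilde\Phi$ lifts $\Phi$, and it is bijective by Proposition~\ref{prop:main} with $L=\K_T(X)$.

For the last claim, pick $g_w\in S$ with $\Phi(g_w)=\cO^w$, and in the proof of the proposition take $\sigma(\sum_w a_w\cO^w)=\sum_w a_wg_w$ for $a_w\in R$. The series \eqref{E:normal} are then $R\qq$-linear combinations of the finitely many $g_w$, so they lie in $S'$.
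\end{proof}

\begin{remark}\label{rmk:notation}
In \cite[Theorem~4.1]{GMSXZZ} the source of $\widetilde\Phi$ is printed as a quotient of $S'$. The $\tilde P_i$ there are arbitrary elements of $S\qq$ subject to the two conditions above, and both the proof and the application \cite[Corollary~5.4]{GMSXZZ} form the ideal and the quotient in $S\qq$. So Theorem~\ref{thm:main} is the result established in that paper. Even when the $\tilde P_i$ lie in $S'$, one cannot in general replace $I\cap S'$ by the ideal they generate in $S'$; see Example~\ref{ex:completion}.
\end{remark}

\section{An example for \texorpdfstring{$\QK_T(\bP^1)$}{QK(P1)}}\label{sec:example}

\subsection{The quantum K-Whitney presentation}
In \cite[Section~5]{GMSXZZ}, Theorem~\ref{thm:main} is combined with the quantum K-Whitney relations proved by Huq-Kuruvilla \cite{HK} to present the quantum K-ring of any partial flag manifold. We follow our recursion in the smallest case.

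Let $X=\bP(\C^2)$ and $R=\Z[T_1^{\pm1},T_2^{\pm1}]$. Then $\K_T(X)=R[m]/\langle P_1\rangle$, where $m$ corresponds to the tautological line bundle $\cS$ and $P_1=(m-T_1)(m-T_2)$. The quantum Whitney relation of \cite[Theorem~1.1]{GMSZ} gives $\cS\star(\C^2/\cS)=(1-q)T_1T_2$. Since $\C^2/\cS=T_1+T_2-\cS$, we may take
\[
\tilde P_1=(m-T_1)(m-T_2)-qT_1T_2 .
\]
For $\sigma(\varphi(f))$ and $h_1(f)$ take the remainder and the quotient of $f$ on division by $P_1$. Then $u(f)=f-qT_1T_2\,h_1(f)$. For instance, Lemma~\ref{lemma:expansion} produces $m^2=u(m^2)+q\,u(T_1T_2)$, and the representative \eqref{E:normal} of $m^2$ is
\[
(T_1+T_2)m-T_1T_2+qT_1T_2 .
\]

\subsection{The need for completions}
We end by justifying the last sentence of Remark~\ref{rmk:notation}.

\begin{example}\label{ex:completion}
The element $(1-qm)\tilde P_1$ also satisfies both conditions of Theorem~\ref{thm:main}. In $R[m][\![q]\!]$ it generates the same ideal as $\tilde P_1$, because $1-qm$ is invertible there. However, it has degree $3$ in $m$. Hence
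\[
R[\![q]\!][m]/\langle(1-qm)\tilde P_1\rangle
\]
has dimension $3$ after tensoring with the fraction field of $R[\![q]\!]$. As $\QK_T(\bP^1)$ has rank $2$, the two $R[\![q]\!]$-algebras are not isomorphic.
\end{example}

\begin{remark}
The defect can be described for any $X$. Suppose that all the $\tilde P_i$ in Theorem~\ref{thm:main} lie in $S'$, and put $M=S'/\sum_i S'\tilde P_i$ and $J=\langle q_1,\ldots,q_k\rangle\subset R\qq$. Then the kernel of the surjection $M\to\QK_T(X)$ is $\bigcap_nJ^nM$. Indeed, this intersection maps to $\bigcap_nJ^n\QK_T(X)=0$. Conversely, if $F\in S'$ and $\psi(F)=0$, the theorem gives $F=\sum_iH_i\tilde P_i$ with $H_i\in S\qq$. Let $H_i^{<n}\in S'$ be the part of $H_i$ of degree less than $n$ in $\q$. Then $F-\sum_iH_i^{<n}\tilde P_i$ lies in $S'$ and has no terms of degree less than $n$ in $\q$, so it belongs to $J^nS'$. Thus the uncompleted presentation holds exactly when $M$ is $J$-adically separated.
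\end{remark}

\end{document}
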